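# Flat F-manifolds and Dubrovin's duality for arbitrary eventual identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin extended Dubrovin's duality to flat F-manifolds, for a special class of twisting vector fields. We prove that the dual of a flat F-manifold with respect to *any* eventual identity is locally flat, provided the manifold is generically semisimple or has an Euler field. An example shows that some hypothesis is necessary. The proof rests on a new criterion: an F-manifold is locally flat exactly when its spectral cover can be quantized. We also give a generically semisimple F-manifold with Euler field and no flat structure, which disproves a conjecture of David and Hertling.

## 1. Introduction

Everything is holomorphic, and there are no odd variables. An *F-manifold* $(M,\circ,e)$ has a commutative associative product on $\mathcal T_M$, with unit $e$, such that
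$$\mathcal L_{X\circ Y}(\circ)=X\circ\mathcal L_Y(\circ)+Y\circ\mathcal L_X(\circ).$$
Write $C$ for the $\operatorname{End}(TM)$-valued one-form $C_X=X\circ$, and put $DX=[e,X]$. An *Euler field* is a vector field $E$ with $\mathcal L_E(\circ)=\circ$.

A *flat structure* [Ma] is a flat torsion-free connection $\nabla$ with $d^\nabla C=0$ and $\nabla e=0$. We call $M$ *flat at $p$* if it has a flat structure near $p$.

An invertible vector field $\mathcal E$ defines the dual product
$$X*Y=\mathcal E^{-1}\circ X\circ Y .$$
It is an *eventual identity* if $(M,*,\mathcal E)$ is an F-manifold.

### Previous results

Dubrovin [Du] proved that the dual is flat when $\mathcal E$ is the Euler field of a Frobenius manifold. For Euler fields with $\nabla\nabla E=0$ and no metric, see [AL2].

Manin's theorem [Ma, 4.5.1] treats *virtual identities*, for which $\mathcal E^{-1}$ is parallel for some $\nabla+\lambda C$. (Its statement needs a correction; see Remark 4.4.) He asked for a characterization of all eventual identities. David and Strachan [DS1] proved that an invertible field $V$ is an eventual identity if and only if
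$$\mathcal L_V(\circ)(X,Y)=DV\circ X\circ Y. \tag{1}$$
Arbitrary solutions of (1) are called *weak eventual identities*.

This settles when the dual is an F-manifold, but not when it is flat. On flatness the following is known.

- David and Strachan [DS2] attach to $\nabla$ a special family of connections on the dual. They find the additional differential condition on $\mathcal E$ under which it contains a flat one. Such conditions are very restrictive, as Arsie and Lorenzoni's work on multi-flat structures shows [AL1].
- Perletti and Strachan [PeS] treat regular F-manifolds, where $\circ$ has constant coefficients in suitable coordinates. They construct such coordinates for $*$.
- Proserpio and Strachan [PrS] treat open Hurwitz flat F-manifolds.

On the existence of flat structures, David and Hertling [DH] proved that the reduced spectral cover must be Lagrangian. This is automatic in the generically semisimple case. They conjectured [DH, Conjecture 7.2] that every irreducible generically semisimple germ carries a $(T)$-structure, and a $(TE)$-structure if it has an Euler field. They showed that either yields a flat structure, and proved the conjecture in dimension 2.

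### New results

**Theorem 1.** *Let $(M,\circ,e)$ be flat at $p$, and let $\mathcal E$ be any eventual identity near $p$. Then $(M,*,\mathcal E)$ is flat at $p$ if one of the following holds near $p$:*

*(a) $M$ is generically semisimple;*

*(b) $M$ has an Euler field;*

*(c) $\mathcal E\circ$ has no constant eigenvalue, that is, $\det(C_{\mathcal E}-c)\not\equiv0$ for every $c\in\mathbb C$.*

No relation between $\mathcal E$ and $\nabla$ is assumed, and the Euler field in (b) need not be related to either. The algebra $T_pM$ is arbitrary, so $p$ may be any point of the caustic. In particular, every dual of every Frobenius manifold with Euler field is locally flat.

Conditions (a) and (c) are symmetric in $\circ$ and $*$. Under either one, $\circ$ is therefore flat at $p$ if and only if $*$ is. The theorem asserts local existence; the dual connection is not canonical.

The hypotheses cannot all be dropped.

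**Theorem 2.** *There is a 9-dimensional flat F-manifold germ with an eventual identity $\mathcal E=e+N$, $N\circ N=0$, whose dual is not flat.*

Both proofs use the following criterion. Its terms are defined in Section 2.

**Theorem 3.** *An F-manifold is flat at $p$ if and only if the ideal of its spectral cover $L\subset T^*M$ is quantizable at every point over $p$. Hence flatness at $p$ depends only on these germs of $L$ up to symplectomorphism.*

Finally, the conclusion of Theorem 1 does not follow from (a) and (b) alone.

**Theorem 4.** *There is a polynomial, generically semisimple F-manifold structure with Euler field on $\mathbb C^4$, irreducible at $0$, such that no connection near $0$ satisfies $d^\nabla C=0$. In particular it is not flat at $0$, and both existence assertions of the David–Hertling conjecture are false.*

The proof of Theorem 4, in Section 6, is elementary and independent of Sections 3–5.

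## 2. Preliminaries

The first lemma is a form of [Ma, Theorem 4.3].

**Lemma 2.1.** *If $TM$ has a flat connection $\nabla$ near $p$ with $d^\nabla C=0$, then $M$ is flat at $p$.*

*Proof.* Let $u$ be the parallel field with $u(p)=e(p)$, and put $\nabla'_XY=u^{-1}\circ\nabla_X(u\circ Y)$. This connection is flat and $\nabla'e=0$. Since $C_u$ commutes with $C$, we have $d^{\nabla'}C=0$. The torsion of $\nabla'$ is $(d^{\nabla'}C)e=0$. ∎

### The spectral cover

A vector field $X$ defines a fibrewise linear function $h_X$ on $T^*M$, and $\{h_X,h_Y\}=h_{[X,Y]}$. In coordinates $x_i$ we write $y_i=h_{\partial_i}$ and $C_i=C_{\partial_i}$.

The *spectral cover* $L$ is the possibly nonreduced subspace defined by
$$I=(h_e-1,\ h_Xh_Y-h_{X\circ Y}).$$
It is finite and flat over $M$, so $L\to M$ is open. Its points $\xi$ over $p$ are the characters of $T_pM$. The stalk $\mathcal T_{M,p}$ is the direct sum of the local algebras
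$$\mathcal T_\xi=e_\xi\circ\mathcal T_{M,p}\cong\mathcal O_\xi/I_\xi,$$
where $e_\xi$ is an idempotent and $\mathcal O_\xi=\mathcal O_{T^*M,\xi}$. Each $\mathcal T_\xi$ is free over $\mathcal O_{M,p}$, and $y_i$ acts on it as $C_i$. See [He, Ch. 2].

By [HMT, Theorem 2.5], a commutative associative unital product defines an F-manifold if and only if $\{I,I\}\subset I$.

### Quantization

Let $\mathcal W_\xi$ consist of the series $P=\sum_{k\ge0}\hbar^kP_k(x,y)$ whose coefficients are holomorphic on a common neighbourhood of $\xi$ and satisfy $|P_k|\le c^{k+1}k!$ there, for some $c$. It is a ring under
$$P\star Q=\sum_\gamma\frac{\hbar^{|\gamma|}}{\gamma!}\,\partial_y^\gamma P\,\partial_x^\gamma Q,$$
the ring of germs of WKB operators of order $\le0$. Let $\mathcal G$ be the subring of series independent of $y$.

A *quantization* of an ideal $K\subset\mathcal O_\xi$ is a left ideal $J\subset\mathcal W_\xi$ such that
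$$\{P_0:P\in J\}=K,\qquad\text{and}\qquad \hbar P\in J\ \Rightarrow\ P\in J .$$

We use the Sato–Kawai–Kashiwara theorem on quantized canonical transformations, in the form given by Polesello and Schapira [PoS]:

> For every germ of a symplectic biholomorphism $\kappa:(T^*M,\xi)\to(T^*M',\xi')$ there is a $\mathbb C[\hbar]$-algebra isomorphism $\Phi:\mathcal W_{\xi'}\to\mathcal W_\xi$ with $\Phi(P)_0=\kappa^*P_0$.

Thus quantizability is invariant under symplectomorphisms. It is also invariant under fibre dilations, because $P(x,y,\hbar)\mapsto P(x,cy,c\hbar)$ respects $\star$.

## 3. Proof of Theorem 3

**Lemma 3.1.** *Let $\mathcal A=\mathbb C\{x\}[y]/K$ be free of finite rank over $\mathbb C\{x\}$. Suppose that in some basis the matrices $C_i$ of multiplication by $y_i$ satisfy $\partial_iC_j=\partial_jC_i$, so that the operators $\hat y_i=\hbar\partial_i+C_i$ commute. Suppose that $K$ is generated by polynomials $f$ with $f(x,\hat y)\cdot1=0$, coefficients being written on the left. Then $K$ is quantizable at each of its zeros $\xi$ over $x=0$.*

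*Proof.* Put $\mathcal N=\mathcal A\otimes_{\mathbb C\{x\}}\mathbb C[[x,\hbar]]$. Filter it by weight, giving $x_i$ weight 1 and $\hbar$ weight 2. The $\hat y_i$ preserve this filtration $F^\bullet$.

Decompose each finite-dimensional space $\mathcal N/F^k$ into joint generalized eigenspaces of the $\hat y_i$. These are stable under $\hbar$, and under $x_j$ because $(\operatorname{ad}\hat y_i)^2x_j=0$. In the limit we get $\mathcal N=\bigoplus_\xi\mathcal N_\xi$.

On $\mathcal N_\xi/F^k$ the operators $x_i$, $\hat y_i-\xi_i$ and $\hbar$ are nilpotent. Hence every $P\in\mathcal W_\xi$ acts on $\mathcal N_\xi$ through its Taylor series. This action respects $\star$ for polynomials, and so in general by continuity.

Let $J$ be the annihilator of the component of $1$ in $\mathcal N_\xi$. It contains the given generators of $K$. Since $\mathcal N_\xi/\hbar\mathcal N_\xi$ is the completion of $\mathcal O_\xi/K\mathcal O_\xi$, every $P\in J$ has $P_0\in K\mathcal O_\xi$. Finally, $\mathcal N_\xi$ has no $\hbar$-torsion. ∎

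The converse needs two convergence statements. The first is a division lemma, whose estimate follows the method of [Sj, Ch. 1].

**Lemma 3.2.** *Let $\mathcal O_\xi/K$ be free over $\mathbb C\{x\}$ with basis $b_1=1,b_2,\dots,b_r\in\mathcal O_\xi$, and let $J$ quantize $K$. Then $\mathcal W_\xi/J$ is free over $\mathcal G$ with the same basis.*

*Proof.* A nontrivial relation $\sum g_kb_k\in J$, divided by the largest possible power of $\hbar$, would give a nontrivial relation modulo $K$. So it suffices to prove that the $b_k$ generate.

Translate $y$ so that $\xi=0$. The matrices $C_1(x),\dots,C_n(x)$ of multiplication by the $y_i$ commute and are nilpotent at $x=0$. Put
$$f_{ij}=y_ib_j-\sum_kb_k(C_i)_{kj}\in K,$$
and choose $F_{ij}=\sum_l\hbar^lF_{ij,l}\in J$ with $F_{ij,0}=f_{ij}$.

Fix $P\in\mathcal W_\xi$. Choose $s$, and then $\rho$, so small that:

- the $b_k$ are bounded, and the factorial bounds for $P$ and the $F_{ij}$ hold, for $|x_i|<2\rho$, $|y_i|<s$;
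- all eigenvalues of the $C_j(x)$ have modulus less than $s/4$ for $|x_i|\le\rho$.

For $\frac12\le\lambda\le1$, let $\|\cdot\|_\lambda$ be the supremum norm on $\{|x_i|<\rho,\ |y_i|<\lambda s\}$.

*Commutative division.* For a function $\phi$ on this polydisc, define
$$\phi^{(i)}=\phi(x,C_1,\dots,C_i,y_{i+1},\dots,y_n)$$
by Cauchy integrals over circles of radius $s/3$. The divided differences
$$\phi^{[i]}=(y_i-C_i)^{-1}(\phi^{(i-1)}-\phi^{(i)})$$
are holomorphic. The resolvent is uniformly bounded for $|y_i|\ge s/3$. By the maximum principle, all $\phi^{(i)}$ and $\phi^{[i]}$ are bounded by a constant times $\|\phi\|_\lambda$, uniformly in $\lambda$.

Multiply $\phi-\phi^{(n)}=\sum_i(y_i-C_i)\phi^{[i]}$ on the left by the row $(b_k)$ and take the first entry. This gives
$$\phi=\sum_kR_k(\phi)\,b_k+\sum_{i,j}U_{ij}(\phi)\,f_{ij}.$$
Here $R_k(\phi)$ depends only on $x$. The linear operators $R_k$ and $U_{ij}$ are bounded uniformly in $\lambda$.

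*Noncommutative division.* Extend these operators $\hbar$-linearly. Then
$$\sum_kR_k(Q)\star b_k+\sum_{i,j}U_{ij}(Q)\star F_{ij}=(1+T)Q, \tag{2}$$
where $T=\sum_{m\ge1}\hbar^mT_m$ and
$$T_m\phi=\sum_{i,j}\ \sum_{|\gamma|+l=m}\frac1{\gamma!}\,\partial_y^\gamma U_{ij}(\phi)\,\partial_x^\gamma F_{ij,l}.$$
Cauchy's inequalities and $\gamma!\,l!\le m^m$ give a constant $c$ with
$$\|T_m\phi\|_{\lambda'}\le\Big(\frac{cm}{\lambda-\lambda'}\Big)^m\|\phi\|_\lambda\qquad(\tfrac12\le\lambda'<\lambda\le1).$$

Consider a product $T_{m_1}\cdots T_{m_j}$ with $\sum m_i=m$. Divide $[\frac12,1]$ into intervals of lengths $m_i/2m$. Applying the estimate on each interval shows that the product has norm at most $(2cm)^m$ from $\|\cdot\|_1$ to $\|\cdot\|_{1/2}$. There are $2^{m-1}$ such products. So the coefficient of $\hbar^m$ in $(1+T)^{-1}$ has norm at most $(4cm)^m\le(12c)^mm!$.

Since $m!\,k!\le(m+k)!$, the series $Q=(1+T)^{-1}P$ satisfies factorial bounds in $\|\cdot\|_{1/2}$. So do $R_k(Q)$ and $U_{ij}(Q)$. Now (2) shows that $P\in\sum_k\mathcal Gb_k+J$. ∎

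The second statement is a convergent version of the usual formal Birkhoff factorization.

**Lemma 3.3.** *Let $A=\sum_{k\ge0}\hbar^kA_k$ be a matrix of one-forms with coefficients in $\mathcal G$, such that $d+\hbar^{-1}A$ is flat. Then there is a flat holomorphic connection $\nabla=d+\Gamma$ near $x=0$ with $d^\nabla A_0=0$.*

*Proof.* Solve $\hbar\,d\Psi+A\Psi=0$, $\Psi(0)=1$, over $\mathbb C((\hbar))[[x]]$. Factor $\Psi=GS$ degree by degree in $x$, with $G(0)=S(0)=1$. Here $G=1+\sum_{k\ge1}\hbar^kG_k$, and $S$ contains only nonpositive powers of $\hbar$. Then
$$G^{-1}(\hbar\,dG+AG)=-\hbar\,dS\,S^{-1}.$$
The left side contains only powers $\hbar^{\ge0}$, and the right side only powers $\hbar^{\le1}$. So both equal $A_0+\hbar\Gamma$, where $\Gamma=A_1+[A_0,G_1]$.

The formal connection $d+\Gamma+\hbar^{-1}A_0$ is flat, which gives both required identities. It remains to show that $G_1$ converges.

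Comparing powers of $\hbar$ gives, for $k\ge1$,
$$dG_k=-[A_0,G_{k+1}]-\sum_{j=1}^kA_jG_{k+1-j}-A_{k+1}+G_k\big(A_1+[A_0,G_1]\big). \tag{3}$$
For a matrix series $B=\sum B_\alpha x^\alpha$, put $|B|=\sum\|B_\alpha\|t^{|\alpha|}$, using an operator norm. For one-forms, sum over the components. Then $|dB|=\partial_t|B|$. Set
$$g(t,z)=\sum_{k\ge1}|G_k|\frac{z^{k-1}}{(k-1)!},\qquad a(t,z)=|A_0|+\sum_{k\ge1}\big(|A_k|+|A_{k+1}|\big)\frac{z^{k-1}}{(k-1)!}.$$
The series $a$ converges, by the definition of $\mathcal G$. From (3) and $(j-1)!\,(k-j)!\le(k-1)!$ we obtain the coefficientwise inequality
$$\partial_tg\ \ll\ a\,(2\partial_zg+1+2g+2g^2),\qquad g(0,z)=0 .$$
By induction on the degree in $t$, the series $g$ is majorized by the solution of the corresponding equation with zero initial value. That solution converges by the Cauchy–Kovalevskaya theorem. Hence $G_1$ converges. ∎

**Proof of Theorem 3.** Suppose $M$ is flat at $p$, and take flat coordinates with $e=\partial_1$. Then $\partial_iC_j=\partial_jC_i$, and
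$$\hat y_1e=e,\qquad \hat y_i\hat y_je=\partial_i\circ\partial_j=\sum_kc_{ij}^k\,\hat y_ke,$$
where $c_{ij}^k$ are the structure functions. So Lemma 3.1 applies to $I$.

Conversely, let $J_\xi$ quantize $I_\xi$ for each $\xi$ over $p$. By Lemma 3.2, $\bigoplus_\xi\mathcal W_\xi/J_\xi$ is free over $\mathcal G$. Its reduction modulo $\hbar$ is $\mathcal T_{M,p}$. In a basis, the commuting elements $y_i$ act as $\hbar\partial_i+A(\partial_i)$, where $A$ has coefficients in $\mathcal G$ and $A_0=C$. Apply Lemmas 3.3 and 2.1. ∎

## 4. Proof of Theorem 1

Shrink $M$ so that it has a flat structure and $\mathcal E$ is defined on it.

Weak eventual identities form a vector space containing $e$. Applying $\mathcal L_e$ to (1) and using $\mathcal L_e(\circ)=0$ shows that this space is stable under $D$. An Euler field $E$ belongs to it, since evaluating $\mathcal L_E(\circ)=\circ$ on $(e,e)$ gives $DE=e$.

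Let $M^0$ be the set where the number of characters of the tangent algebra is maximal. This number is the rank of the trace form, so $M^0$ is the complement of a proper analytic subset. Locally on $M^0$, the characters are holomorphic one-forms $\theta$.

**Lemma 4.1.** *For weak eventual identities $V,W$ we have*
$$d\big(\theta(V)\big)=\theta(DV)\,\theta\quad\text{on }M^0, \tag{4}$$
$$\xi([V,W])=\xi(V)\,\xi(DW)-\xi(W)\,\xi(DV)\quad\text{for all }\xi\in L. \tag{5}$$

*Proof.* Let $\pi$ be the projector onto the generalized eigenspace of $\theta$, and let $m$ be its rank. Then $m\theta=\operatorname{tr}(\pi C)$.

Any derivative $\pi'$ of $\pi$ satisfies $\pi'=\pi\pi'+\pi'\pi$ and $\pi\pi'\pi=0$. Hence $\operatorname{tr}(\pi'Z)=0$ whenever $Z$ commutes with $\pi$.

In flat coordinates $dC=0$, so this gives $d\theta=0$. In the same way, (1) gives $\mathcal L_V\theta=\theta(DV)\,\theta$. Cartan's formula now yields (4).

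Since $\theta$ is closed, $\theta([V,W])=V\theta(W)-W\theta(V)$. This proves (5) over $M^0$. The part of $L$ over $M^0$ is dense because $L\to M$ is open, so (5) holds everywhere. ∎

**Lemma 4.2.** *If $\xi\in L$ and $\xi(D^k\mathcal E)=0$ for all $k\ge1$, then $h_{\mathcal E}$ is constant on the set $L$ near $\xi$.*

*Proof.* Suppose not. The curve selection lemma gives a holomorphic arc $\gamma$ in $L$ with $\gamma(0)=\xi$, lying over $M^0$ away from $0$, along which $h_{\mathcal E}$ is not constant.

Put $w_k=\gamma^*h_{D^k\mathcal E}$. By (4),
$$dw_k=w_{k+1}\,\gamma^*\Big(\sum y_i\,dx_i\Big).$$
All $w_k$ with $k\ge1$ vanish at $0$. If they all vanish to order $j$, this equation shows that they all vanish to order $j+1$. So they are zero and $w_0$ is constant, a contradiction. ∎

Let $I^*$ be the ideal of the spectral cover of $*$. The next proposition compares it with $I$ by Moser's path method.

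**Proposition 4.3.** *Let $\xi\in L$ satisfy $\xi(\mathcal E)=1$. Suppose some weak eventual identity $V$ has $\xi(DV)\ne0$. Then there is a germ of a symplectomorphism $\kappa$ of $(T^*M,\xi)$ with $\kappa^*I^*_\xi=I_\xi$.*

*Proof.* **Step 1: both spectral covers are slices of one cone.** Let $\mathfrak q$ be the ideal generated by the functions
$$q(X,Y)=h_Xh_Y-h_{X\circ Y}h_e .$$
The corresponding functions for $*$ are $q^*(X,Y)=h_Xh_Y-h_{X*Y}h_{\mathcal E}$. They generate the same ideal, because
$$q^*(X,Y)=q(X,Y)-q(X*Y,\mathcal E),\qquad q(X,Y)=q^*(X,Y)-q^*(X\circ Y,e).$$
Therefore
$$I=\mathfrak q+(h_e-1),\qquad I^*=\mathfrak q+(h_{\mathcal E}-1). \tag{6}$$
For any weak eventual identity $W$, equation (1) gives
$$\{h_W,q(X,Y)\}=q([W,X],Y)+q(X,[W,Y])+q(DW,X\circ Y).$$
Hence $\{h_W,\mathfrak q\}\subset\mathfrak q$.

**Step 2: the Hamiltonian.** Replace $V$ by $V-\xi(V)e$, and put
$$z=h_V,\qquad k_\tau=(1-\tau)h_e+\tau h_{\mathcal E}.$$
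Then $z(\xi)=0$ and $k_\tau(\xi)=1$. By (5), $\{k_\tau,z\}(\xi)=\xi(DV)\neq0$ for all $\tau$. Near $\{\xi\}\times[0,1]$ define a vector field and a function by
$$\partial=\frac{\{k_\tau,\cdot\,\}}{\{k_\tau,z\}},\qquad \phi=\frac{h_{\mathcal E}-h_e}{\{k_\tau,z\}} .$$
Since $\partial z=1$, there is a unique holomorphic $H_\tau$ with $\partial H_\tau=\phi$ and $H_\tau=0$ on $\{z=0\}$. It satisfies
$$\{k_\tau,H_\tau\}=dk_\tau/d\tau. \tag{7}$$
For every $m\ge1$ we have
$$H_\tau\equiv\sum_{j=0}^{m-1}(-1)^j\frac{z^{j+1}}{(j+1)!}\,\partial^j\phi\pmod{z^{m+1}}. \tag{8}$$
Indeed, the difference vanishes on $\{z=0\}$ and its $\partial$-derivative is divisible by $z^m$. Taking $m=1$ and using $\phi(\xi)=0$ gives $dH_\tau(\xi)=0$.

**Step 3: the flow preserves the cone.** Work in the local ring of $T^*M\times\mathbb C$ at $(\xi,\tau_0)$. The functions $F$ with $\{F,\mathfrak q\}\subset\mathfrak q$ form a subring that is closed under Poisson brackets and inversion of units. By Step 1 it contains $\tau$, $h_e$, $h_{\mathcal E}$ and $z$. Hence it contains the sums in (8).

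It follows that $\{H_\tau,\mathfrak q\}\subset\mathfrak q+(z^m)$ for all $m$. Krull's intersection theorem gives $\{H_\tau,\mathfrak q\}\subset\mathfrak q$.

Let $\kappa_\tau$ be the flow of $\{H_\tau,\cdot\,\}$. It fixes $\xi$, so it is defined near $\xi$ for all $\tau\in[0,1]$. It is symplectic and preserves $\mathfrak q$. By (7), $\kappa_\tau^*k_\tau$ is independent of $\tau$, so $\kappa_1^*h_{\mathcal E}=h_e$. Now (6) gives $\kappa_1^*I^*_\xi=I_\xi$. ∎

**Proof of Theorem 1.** The characters of $(T_pM,*)$ are $\xi/\xi(\mathcal E)$, where $\xi$ runs over the characters of $(T_pM,\circ)$. By Theorem 3 we must quantize $I^*$ at each of them, and we know that each $I_\xi$ is quantizable.

Fix $\xi$. Multiplying $\mathcal E$ by a constant dilates the dual spectral cover and does not affect the hypotheses. So we may assume $\xi(\mathcal E)=1$.

If some weak eventual identity $V$ has $\xi(DV)\ne0$, then $I^*_\xi$ is quantizable by Proposition 4.3. This covers case (b), with $V=E$.

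Otherwise Lemma 4.2 shows that $h_{\mathcal E}=1$ on the set $L$ near $\xi$. Then $1$ is an eigenvalue of $\mathcal E\circ$ at every point near $p$, which is excluded in case (c).

In case (a), the field $(\mathcal E-e)\circ e_\xi$ is then nilpotent at every point near $p$. It vanishes at the semisimple points, hence everywhere. So $X*Y=X\circ Y$ for all $Y\in\mathcal T_\xi$. Therefore $I^*_\xi=I_\xi$, which is quantizable. ∎

**Remark 4.4 (virtual identities).** As stated in the arXiv version, [Ma, 4.5.1] needs the additional assumption that $\mathcal E$ is an eventual identity. Consider the flat F-manifold with $e=\partial_1$ and $\partial_2\circ\partial_2=x_2\partial_1$. The field $\mathcal E=x_2^{-1}\partial_2$ has the parallel inverse $\partial_2$. But $D\mathcal E=0$ and $\mathcal L_{\mathcal E}(\circ)(\partial_2,\partial_2)=-x_2^{-1}\partial_1$, so (1) fails.

Now suppose $\mathcal E$ is eventual and $(\nabla+\lambda C)\mathcal E^{-1}=0$. Then $D\mathcal E=\lambda\mathcal E$. For $\lambda\ne0$, equation (4) shows that we are in case (c). For $\lambda=0$ we get $\mathcal L_{\mathcal E^{-1}}(\circ)=0$, so $C_{\mathcal E^{-1}}$ is parallel and $\nabla$ itself is a flat structure for $*$.

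## 5. Proof of Theorem 2

### Construction

Take coordinates $x=(x_1,x_2,u)$ with momenta $y=(y_1,y_2,v)$. Put
$$f=v^3-3u^5v-u^7-u^8,\qquad K=(y_1^2,\ y_1y_2,\ y_2^2,\ f),\qquad \nu=x_2^2y_1 .$$
The curve $f=0$ is parametrized by $u=w^3$, $v=w^7+w^8$. We have $\{K,K\}\subset K$ and $\{\nu,K\}\subset K$.

The algebra $\mathcal A=\mathbb C\{x\}[y]/K$ is free over $\mathbb C\{x\}$, with basis $v^j,\ y_1v^j,\ y_2v^j$ for $0\le j\le2$. This basis consists of $1,y_1,y_2,v$ and five monomials $\mu_1,\dots,\mu_5$ of higher degree.

We unfold this algebra as in the theory of versal Lagrangian maps [Gi]. Let $M=(\mathbb C^9,0)$ have coordinates $(t,x,s_1,\dots,s_5)$ and momenta $(y_0,y,\sigma_1,\dots,\sigma_5)$. Define a symplectomorphism $\kappa$ by
$$x\mapsto x+\sum_as_a\frac{\partial\mu_a}{\partial y},\qquad \sigma_a\mapsto\sigma_a-\mu_a(y),$$
with the other coordinates unchanged. It fixes $\xi=dt|_0$. Put
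$$\widetilde K=(K,\ y_0-1,\ \sigma_1,\dots,\sigma_5),\qquad I=\kappa^*\widetilde K\subset\mathcal O_\xi .$$

The ring $\mathcal O_\xi/I\cong\mathcal O_\xi/\widetilde K$ is Cohen–Macaulay of dimension 9. Modulo $(t,s)$ it is $\mathcal A$, with $y_0=1$ and $\sigma_a=\mu_a$. Hence it is free over $\mathcal O_{M,0}$, with the nine momenta as a basis.

The isomorphism $\mathcal T_{M,0}\to\mathcal O_\xi/I$, $X\mapsto h_X$, therefore defines a product $\circ$ with unit $e=\partial_t$ and spectral ideal $I$. This is an F-manifold because $\{I,I\}\subset I$.

Lemma 3.1 applies to $\widetilde K$. Indeed, in the monomial basis the matrix of $v$ depends only on $u$, the other matrices are constant, and the listed generators annihilate $1$. So $I$ is quantizable, and **$M$ is flat** by Theorem 3.

Define $N$ by $h_N\equiv\kappa^*\nu \pmod I$. Then $N\circ N=0$ and $\{h_N,I\}\subset I$. The latter says that $[N,\cdot\,]$ is a derivation of $\circ$, so $\mathcal L_N(\circ)=0$ and $DN=0$. By (1), $\mathcal E=e+N$ is an eventual identity.

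### The dual is not flat

Restrict $\mathcal T_M$ to the slice $t=s=0$, where it becomes $\mathcal A$. The operators $\partial_{x_1}*$, $\partial_{x_2}*$ and $\partial_u*$ act as multiplication by $y_1$, $y_2$ and $(1-\nu)v$. Letting the momenta act by these operators identifies the restricted module with
$$\mathcal A^*=\mathbb C\{x\}[y]\big/(y_1^2,\ y_1y_2,\ y_2^2,\ f+\nu g),\qquad g=vf_v .$$
The same nine monomials form a basis of $\mathcal A^*$.

Suppose $*$ has a flat structure $\nabla$. The three operators $\hbar\nabla_{\partial_i}+\partial_i*$ along the slice commute. They make $\mathcal N=\mathcal A^*[[\hbar]]$ a module over $\mathcal R=(\mathbb C\{x\}[[\hbar]][y],\star)$.

Put $\zeta=1\in\mathcal N$. For $P\in\mathcal R$, the reduction of $P\zeta$ modulo $\hbar$ is the class of $P_0$. So the nine monomials applied to $\zeta$ form a basis of $\mathcal N$, and $\mathcal N=\mathcal R\zeta$.

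Let $X=y_2^2$ and $Y=f+x_2^2y_1g$. There are $R,S\in\mathcal R$ with $X\zeta=\hbar R\zeta$ and $Y\zeta=\hbar S\zeta$. Expanding $[X-\hbar R,\,Y-\hbar S]_\star\,\zeta=0$ gives
$$[X,Y]_\star\,\zeta\equiv\hbar^2\big(\{X,S_0\}+\{R_0,Y\}\big)\zeta\pmod{\hbar^3\mathcal N}.$$
On the other hand,
$$[X,Y]_\star=4\hbar\,(x_2g)\star(y_1y_2)+2\hbar^2y_1g,\qquad (y_1y_2)\zeta\in\hbar\mathcal N .$$
Dividing by $\hbar^2$, we obtain
$$2y_1g\equiv\{y_2^2,S_0\}+\{R_0,f\}+\{R_0,x_2^2y_1g\}\quad\text{in }\mathcal A^*/(x_2).$$

Set $x_1=x_2=y_2=0$. The first and third terms on the right vanish. Taking the coefficient of $y_1$ gives some $r\in\mathbb C\{u\}[v]$ with
$$2vf_v\equiv r_vf_u-r_uf_v\pmod f .$$
On the parametrized curve, $f_u\,du+f_v\,dv=0$ and $f_v\not\equiv0$. Hence $dr=-2v\,du$ there, that is,
$$r(w^3,w^7+w^8)=r(0,0)-\tfrac6{10}w^{10}-\tfrac6{11}w^{11}.$$
But on the left, the coefficients of $w^{10}$ and $w^{11}$ both equal the coefficient of $uv$ in $r$. This contradiction proves Theorem 2. ∎

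## 6. Proof of Theorem 4

Fix distinct $\lambda_1,\lambda_2,\lambda_3\in\mathbb C$. On $\mathbb C^4$ take coordinates $(t,x_1,x_2,x_3)$ and put $e=\partial_t$. For $\{i,j,k\}=\{1,2,3\}$ define
$$\partial_i\circ\partial_j=\frac{x_j\partial_i-x_i\partial_j}{\lambda_i-\lambda_j},\qquad
\partial_i\circ\partial_i=\frac{\sum_{l}(\lambda_j+\lambda_k-2\lambda_l)\,x_l\partial_l-\big(\sum_lx_l^2\big)e}{(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)}. \tag{9}$$

**This is a generically semisimple F-manifold.** Put $B_i=x_i+\lambda_iy_i$, so that $\{y_i,B_j\}=\delta_{ij}$ and $\{B_i,B_j\}=0$. The six quadrics
$$y_iB_j-y_jB_i,\qquad \sum y_i^2,\qquad \sum y_iB_i,\qquad \sum B_i^2$$
span the Lie algebra $\mathfrak{so}_3\oplus\mathfrak{sl}_2$ under the Poisson bracket. So the ideal $K\subset\mathbb C[x,y]$ that they generate satisfies $\{K,K\}\subset K$.

Solving the six relations for the products $y_iy_j$ gives exactly (9), with $y_i$ in place of $\partial_i$ and $1$ in place of $e$. Thus $1,y_1,y_2,y_3$ generate $\mathbb C[x,y]/K$ as a $\mathbb C[x]$-module.

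The three polynomials $\prod_{j\ne i}(z-\lambda_j)^2$ have no common zero. By Bertini's theorem, for generic $x$ the equation
$$\sum_i\frac{x_i^2}{(z-\lambda_i)^2}=0$$
has four distinct roots. Each root gives a zero $y_i=x_i/(z-\lambda_i)$ of $K$, because then $B=zy$ and $\sum y_i^2=0$. These four zeros are distinct.

The module therefore has rank 4, and so it is free on its four generators. Hence (9) is associative and generically semisimple. Its spectral ideal $(h_e-1,K)$ is closed under the bracket, so it defines an F-manifold.

By homogeneity of (9), the field $E=t\partial_t+\frac12\sum x_i\partial_i$ is an Euler field. All products $\partial_i\circ\partial_j$ with $1\le i,j\le3$ vanish at the origin. So the tangent algebra there is local, and the germ is irreducible.

**There is no compatible connection.** Suppose that some connection near $0$ satisfies $d^\nabla C=0$. For $k=2,3$, the equation $(d^\nabla C)(\partial_k,\partial_1)\,\partial_1=0$ reads
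$$\nabla_k(\partial_1\circ\partial_1)-\nabla_1(\partial_k\circ\partial_1)-\partial_1\circ\nabla_k\partial_1+\partial_k\circ\nabla_1\partial_1=0 .$$
Take the $\partial_k$-component at the origin.

- The products in the first two terms vanish there, so their covariant derivatives are ordinary derivatives.
- The third term is a multiple of $\partial_1$ and contributes nothing.
- The fourth term contributes $\gamma=dt(\nabla_1\partial_1)|_0$.

For $k=2$, formula (9) gives
$$0=\frac{\lambda_3-\lambda_2}{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)}+\frac1{\lambda_1-\lambda_2}+\gamma=\frac1{\lambda_1-\lambda_3}+\gamma .$$
For $k=3$ it gives $0=\frac1{\lambda_1-\lambda_2}+\gamma$. Hence $\lambda_2=\lambda_3$, a contradiction. ∎
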